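\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\OO}{\mathcal O}
\newcommand{\ext}{{\textstyle\bigwedge}}

\begin{document}

\title{Koszul classes and local splittings\\ of rank two bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Aprodu and Nagel showed that the Koszul classes attached to an extension of
line bundles on a curve detect whether it splits. We deduce their theorem
from Cramer's rule, which identifies the Koszul cycle with a \v Cech cocycle
of the extension. The same identity, read backwards, proves their theorem
that all classes of rank $p+2$ arise in this way.
\end{abstract}

\section{Introduction}

Let $L$ be a line bundle on a smooth projective variety $X$. A basic source
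of nonzero classes in the Koszul groups $K_{p,1}(X,L)$ of \cite{Green} is the
construction of Green and Lazarsfeld \cite{GL}, which starts from a
factorisation of $L$ into two line bundles with at least two independent
sections each. Koh and Stillman \cite{KS} extended it using skew--symmetric
matrices of linear forms, and Voisin \cite[(2.22)]{Voisin} attached Koszul
cycles to the sections of any rank two bundle $E$ with determinant $L$.

\medskip
For curves, Aprodu and Nagel \cite{AN} proved two theorems about Voisin's
cycles. The main one \cite[Theorem 3.1]{AN} says that nonvanishing is
governed by the non--splitting of an extension
$0\to\OO_X(B)\to E\to L(-B)\to 0$. To obtain a splitting from a vanishing
class, they select a base--point free pencil adapted to a primitive of the
cycle, and compare the kernels of two evaluation maps by the snake lemma.
The second \cite[Theorem 3.4]{AN} says that the construction reaches every
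class of rank $p+2$, the rank being the least dimension of a subspace
$W\subset H^0(X,L)$ for which $\ext^pW\otimes H^0(X,L)$ contains a
representative. Its proof follows von Bothmer
\cite[Theorems 6.1 and 6.7]{vB}: the curve is mapped to a Grassmannian, using
the equations of the union of that Grassmannian with a linear space. See
\cite[Chapter 3]{ANbook} for an account of the subject and \cite[\S3]{FO} for
an application.

\medskip
This note derives both theorems from one identity. Let $t$ be the section of
$E$ given by $\OO_X(B)$, and let $u_i\in H^0(X,E)$ lift a basis $w_i$ of $W$.
Each fraction $u_i/w_i$ is a local splitting of the extension, and Cramer's
rule reads
\[
\frac{u_i}{w_i}-\frac{u_j}{w_j}=\frac{u_i\wedge u_j}{w_iw_j}\;t .
\]
On the left is the \v Cech cocycle of the extension. The numerators on the
right are the coefficients of Voisin's cycle. So a Koszul boundary gives a
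\v Cech coboundary, and a Koszul cycle gives gluing data for an extension.
No pencil, kernel bundle or Grassmannian is needed, and neither the dimension
of $X$ nor the characteristic plays a role.

\medskip
Passing from Koszul to \v Cech cochains by division is a classical device;
compare \cite[\S\S1--2]{EGA}. The coordinate description of cycles and
boundaries in Section \ref{sec:prelim} is also known; see \cite{KS} and
\cite[\S2.3 and Step 2 of Theorem 3.1]{AN}. We prove it again, so that
nothing below depends on these papers. Section \ref{sec:main} gives the
nonvanishing criterion (Theorem \ref{thm:main}), the Green--Lazarsfeld
theorem in every dimension (Theorem \ref{thm:GL}) and the converse
construction (Theorem \ref{thm:converse}).

\section{Preliminaries}
\label{sec:prelim}

Let $X$ be an integral projective variety over an algebraically closed field
$\Bbbk$, let $L$ be a line bundle on $X$, and put $V=H^0(X,L)$. Throughout,
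$p\ge1$ and $W\subset V$ is a subspace of dimension $n=p+2$ with a fixed
basis $w_1,\dots,w_n$.

\subsection{Cycles and boundaries}

Complete the $w_i$ to a basis $w_1,\dots,w_N$ of $V$, and let
$\iota_1,\dots,\iota_N$ be the contractions of $\ext^\bullet V$ with the dual
basis. They anticommute and have square zero. The group $K_{p,1}(X,L)$ is the
homology of
\[
\ext^{p+1}V\xrightarrow{\ \delta\ }\ext^pV\otimes V
\xrightarrow{\ \delta\ }\ext^{p-1}V\otimes H^0(X,L^2),
\qquad \delta=\sum_l\iota_l\otimes w_l .
\]
Put $\omega=w_1\wedge\dots\wedge w_n$. For $i<j\le n$, the element
$\iota_i\iota_j\omega$ is $(-1)^{i+j}$ times $\omega$ with $w_i$ and $w_j$
omitted. Hence every element of $\ext^pW\otimes V$ has the form
\[
\gamma_a=\sum_{i<j}\iota_i\iota_j\omega\otimes a_{ij}
\]
for a unique alternating $n\times n$ matrix $a=(a_{ij})$ with entries in $V$.

\begin{lemma}
\label{lem:coord}
The element $\gamma_a$ is a cycle if and only if
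\begin{equation}
\label{eq:cycle}
w_ia_{jk}-w_ja_{ik}+w_ka_{ij}=0\qquad\text{for all } i,j,k.
\end{equation}
It lies in $\delta(\ext^{p+1}V)$ if and only if there are
$c_1,\dots,c_n\in\Bbbk$ with
\begin{equation}
\label{eq:boundary}
a_{ij}=c_iw_j-c_jw_i\qquad\text{for all } i,j.
\end{equation}
\end{lemma}

\begin{proof}
For $i<j<k$, the left side of \eqref{eq:cycle} is the coefficient of
$\iota_i\iota_j\iota_k\omega$ in $\delta\gamma_a$. Likewise
\eqref{eq:boundary} says that $\gamma_a=\delta(-\sum c_j\iota_j\omega)$, and
the $\iota_j\omega$ form a basis of $\ext^{p+1}W$. It remains to see that
$\delta\beta=\gamma_a$ forces $\beta\in\ext^{p+1}W$. Suppose that a monomial
of $\beta$ contains some $w_m$ with $m>n$. As $p\ge1$, it has another factor
$w_l$. Then $w_m$ occurs in $\iota_l\beta$, which is the coefficient of $w_l$
in $\delta\beta$. This contradicts $\gamma_a\in\ext^pW\otimes V$.
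\end{proof}

\subsection{Voisin's cycles}
\label{subsec:voisin}

Let $E$ be a rank two bundle with $\det E=L$, and let $t,u_1,\dots,u_n$ be
global sections with $t\wedge u_i=w_i$. Put
$U=\langle u_1,\dots,u_n\rangle$ and $a_{ij}=u_i\wedge u_j\in V$. The
expression $(x\wedge y)z+(y\wedge z)x+(z\wedge x)y$ is trilinear and
alternating, so it vanishes on a bundle of rank two. This is Cramer's rule:
\begin{equation}
\label{eq:cramer}
w_ju_i-w_iu_j=a_{ij}\,t\qquad\text{in }H^0(X,L\otimes E).
\end{equation}
Wedging with $u_k$ gives \eqref{eq:cycle}, so $\gamma_a$ is a cycle. It is
the cycle of Voisin, as written in \cite[formula (1)]{AN}. We denote its
class by $\gamma(U,t)\in K_{p,1}(X,L)$.

\section{Main results}
\label{sec:main}

Let $X$ be a smooth curve and let $B$ be the base divisor of $W$. We regard
$L(-B)$ as a subsheaf of $L$, and $\OO_X(B)$ as a sheaf of rational functions
with canonical section $t=1$. The nonempty open sets
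\[
X_i=\{x\in X:\ w_i\text{ generates }L(-B)\text{ at }x\},\qquad 1\le i\le n,
\]
cover $X$, by the definition of $B$. Given an extension
\begin{equation}
\label{eq:ext}
0\to\OO_X(B)\to E\xrightarrow{\ \pi\ }L(-B)\to0,
\end{equation}
we identify $\det E$ with $\OO_X(B)\otimes L(-B)=L$, so that
$\pi(u)=t\wedge u$. A \emph{lifting} of $W$ is a subspace
$U\subset H^0(X,E)$ that $\pi$ maps isomorphically onto $W$. Liftings exist
exactly when the connecting map $H^0(X,L(-B))\to H^1(X,\OO_X(B))$ kills $W$.
Each lifting has a unique basis $u_i$ with $\pi(u_i)=w_i$, and so defines a
class $\gamma(U,t)$.

\begin{thm}[Aprodu--Nagel]
\label{thm:main}
Suppose that the connecting map of \eqref{eq:ext} kills $W$. Then
\eqref{eq:ext} is non--split if and only if $\gamma(U,t)\ne0$ for every
lifting $U$ of $W$. More precisely, for a given lifting $U$, we have
$\gamma(U,t)=0$ if and only if there is a splitting $s:L(-B)\to E$ with
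$s(W)\subset U\oplus\Bbbk t$.
\end{thm}

\begin{proof}
For $c_1,\dots,c_n\in\Bbbk$, dividing \eqref{eq:cramer} by $w_iw_j$ gives the
following identity of rational sections of $E\otimes L^{-1}$:
\begin{equation}
\label{eq:key}
\frac{u_i-c_it}{w_i}-\frac{u_j-c_jt}{w_j}
=\frac{a_{ij}-(c_iw_j-c_jw_i)}{w_iw_j}\;t .
\end{equation}
Over $X_i$, the fraction $(u_i-c_it)/w_i$ is the homomorphism $L(-B)\to E$
that sends the generator $w_i$ to its lift $u_i-c_it$. It is therefore a
splitting of \eqref{eq:ext} over $X_i$. By \eqref{eq:key}, these local
splittings glue if and only if \eqref{eq:boundary} holds. So by Lemma
\ref{lem:coord}, $\gamma(U,t)=0$ if and only if some global splitting sends
each $w_i$ into $u_i+\Bbbk t$. This is the second assertion. The first
follows, because for any splitting $s$ we may take $U=s(W)$.
\end{proof}

\begin{rmk}
The arXiv version of \cite{AN} writes $\gamma(W,t)$ and leaves the lifting
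implicit. Whenever the class is independent of $U$, Theorem \ref{thm:main}
gives the statement made there: the class is nonzero if and only if
\eqref{eq:ext} is non--split. Independence holds if $h^0(X,\OO_X(B))=1$,
since a change of lifting then replaces $u_i$ by $u_i-c_it$, and so subtracts
$c_iw_j-c_jw_i$ from $a_{ij}$. In general it fails, and the quantifier on $U$
is necessary (Example \ref{ex:cubic}). As far as I recall, the later accounts
by Aprodu and Nagel also keep track of the lifting, and I claim no novelty
for this formulation.
\end{rmk}

Identity \eqref{eq:key} holds in the generality of Section
\ref{subsec:voisin}. It therefore gives the theorem of \cite{GL} in all
dimensions; the case of curves is \cite[Theorem 3.3]{AN}.

\begin{thm}[Green--Lazarsfeld]
\label{thm:GL}
Let $L_1,L_2$ be line bundles on a smooth projective variety $X$ with
$h^0(X,L_i)=r_i+1\ge2$. Then $K_{r_1+r_2-1,1}(X,L_1\otimes L_2)\neq0$.
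\end{thm}

\begin{proof}
Take a nonzero section $t_1$ of $L_1$. Choose a nonzero section $t_2$ of
$L_2$ that vanishes to the least possible order along every component of
$\operatorname{div}(t_1)$; this only requires avoiding finitely many proper
subspaces. Put $E=L_1\oplus L_2$ and $t=(t_1,t_2)$. A section $u$ with
$t\wedge u=0$ equals $ft$ for a rational function $f$. As $ft_1$ is regular,
$f$ can have poles only along $\operatorname{div}(t_1)$. As $ft_2$ is
regular, it has none there. So $f$ is constant, and Section
\ref{subsec:voisin} applies to any complement $U$ of $\Bbbk t$ in $H^0(X,E)$,
with $W=t\wedge U$ and $p=r_1+r_2-1$.

Suppose that $\gamma(U,t)=0$. By Lemma \ref{lem:coord} and \eqref{eq:key},
there are constants $c_i$ for which the sections $u_i-c_it$ are all
proportional over the function field. They span a hyperplane of $H^0(X,E)$.
Since $r_1,r_2\ge1$, this hyperplane contains nonzero sections $(v_1,0)$ and
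$(0,v_2)$. These are not proportional, a contradiction.
\end{proof}

The next statement applies in particular to every class of rank $p+2$.

\begin{thm}[Aprodu--Nagel]
\label{thm:converse}
Let $X$ be a smooth curve, and let $\gamma_a\in\ext^pW\otimes V$ be a cycle.
There are an extension \eqref{eq:ext} and a lifting $U$ of $W$ with
$u_i\wedge u_j=a_{ij}$ for all $i,j$. In particular
$[\gamma_a]=\gamma(U,t)$.
\end{thm}

\begin{proof}
Put $g_{ij}=a_{ij}/(w_iw_j)$. The rational function $g_{ij}w_j=a_{ij}/w_i$ is
a section of $\OO_X(B)$ over $X_i$, because $w_i$ generates $L(-B)$ there.
Thus $g_{ij}$ is a homomorphism $L(-B)\to\OO_X(B)$ over $X_i\cap X_j$.
Dividing \eqref{eq:cycle} by $w_iw_jw_k$ gives $g_{jk}-g_{ik}+g_{ij}=0$. We
may therefore glue the split extensions over the $X_i$ to an extension
\eqref{eq:ext} with local splittings $s_i$ such that $s_i-s_j=g_{ij}t$.

The rational section $u_j=s_j(w_j)$ of $E$ lifts $w_j$. It is regular on
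every $X_i$, since
\[
u_j=s_i(w_j)-\frac{a_{ij}}{w_i}\,t .
\]
So the $u_j$ span a lifting of $W$. Finally $s_j=u_j/w_j$, and Cramer's rule
gives
\[
(u_i\wedge u_j)\,t=w_ju_i-w_iu_j=w_iw_j(s_i-s_j)=a_{ij}\,t.\qedhere
\]
\end{proof}

\begin{rmk}
Theorems \ref{thm:main} and \ref{thm:converse} do not require $L$ to be
globally generated. The hypothesis that $X$ is a smooth curve served only to
ensure that $W$ generates an invertible subsheaf $L(-B)$ of $L$. Both proofs
hold unchanged on an integral projective variety on which the base scheme of
$W$ is a Cartier divisor, possibly empty.
\end{rmk}

We close by showing that the class can depend on the lifting when $B$ moves.

\begin{ex}
\label{ex:cubic}
On $\mathbb P^1$ with coordinates $x,y$, take $L=\OO(3)$ and
$W=\langle x^3,x^2y,xy^2\rangle$. Then $p=1$ and $B=\{x=0\}$. Consider the
split extension $E=\OO(1)\oplus\OO(2)$, with $t=(x,0)$. For the lifting
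\[
u_1=(0,x^2),\qquad u_2=(0,xy),\qquad u_3=(0,y^2)
\]
all $a_{ij}$ vanish, so the class is zero. If $u_1$ is replaced by $(y,x^2)$,
then $a_{13}=y^3\notin W$. Now \eqref{eq:boundary} cannot hold, and the class
is nonzero.
\end{ex}

\end{document}
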